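# Heavy and exotic mesons in dynamical holographic QCD at finite density: Exact phase structure and the jump of the spectral functions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We analyze the Einstein-Maxwell-Dilaton model of heavy and exotic mesons of Toniato, Dudal, Mahapatra, da Rocha and Jena at finite density, in all four channels and without truncating the background. Their treatment, restricted to the hybrid meson, gave a critical end point at $\mu_c\approx0.22$ GeV and spectral functions that cross the first order line smoothly. We prove that the untruncated equations give $0.098<\mu_c<0.12$ GeV. For the charmonium, bottomonium and tetraquark profiles, we prove that the deconfinement line has no critical end point. We then show that the spectral function is discontinuous at every point of a first order line, at all frequencies outside a discrete set. The enthalpy jump fixes the first moment of the discontinuity for quarkonia, with or without mixing with the metric, and its high-frequency tail for the exotic states. Finally, for the finite density fluctuation equation of the original model, we prove that any increase of temperature or chemical potential moves spectral weight to lower frequency, in a precise integrated sense.

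## 1 Introduction

Gauge/gravity duality gives access to real-time correlators of dense, strongly coupled matter, where lattice methods face both the sign problem and an analytic continuation. In bottom-up AdS/QCD a meson is a mode of a bulk field, and its fate in the plasma is encoded in a spectral function computed on a black hole background. Einstein-Maxwell-Dilaton (EMD) gravity is a convenient setting, since potential reconstruction reduces its charged black holes to quadratures [1, 2].

Toniato, Dudal, Mahapatra, da Rocha and Jena [3] combined this framework with the non-quadratic profiles of [4, 5], and fitted the charmonium, bottomonium, $Z_c$ and $\pi_1$ spectra. At finite density they kept only the hybrid meson, dropped two terms of its profile and expanded the background to first order. They found faster melting with growing $\mu$, a first order line ending near $\mu_c=0.22$ GeV, and no sudden change of the spectral function on that line.

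Zhu, Gao, Feng, Tian and Hou [6] have since computed all four spectral functions numerically at finite density, using a different warp factor. They obtain the phase diagram from the hybrid parameters and state that its qualitative form does not depend on this choice. The Proca mass of the exotic channels has been included in thermal spectral functions in [7, 8]. In all these works the conclusions on melting and on the phase diagram come from numerical curves.

Here we treat these questions analytically, and several of the answers change. Our tools have a long history. Conductivity sum rules in holography were established in [9, 10]. The relation of high-frequency tails and spectral moments to the stress tensor is familiar from the operator product expansion [11, 12]. Recovering a metric from a correlator by inverse scattering is discussed in [13]. To our knowledge, the following results are new:

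- a criterion for the critical end point, which shows that it is absent for the three heavy profiles, together with the bounds (3.10) on its position for the hybrid meson;
- the relations (5.3) and (5.5) for this model, and the resulting proof that the spectral functions jump;
- the melting inequality (6.2).

Every number we derive follows from elementary functions, and no differential equation is integrated numerically.

The paper is arranged as follows. Sec. 2 recalls the exact charged background. In Sec. 3 we order the equilibrium states and determine the phase structure of each channel. Sec. 4 gives an exact formula for the difference of two spectral functions and the estimates needed to use it. Sec. 5 applies this formula to the first order line, and Sec. 6 applies it to melting. We conclude in Sec. 7.

## 2 Einstein-Maxwell-Dilaton background

### 2.1 Action and profiles

With unit AdS radius, the action and metric are

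$$S=\frac1{16\pi G_5}\int d^5x\sqrt{-g}\Big[R-\frac{f(\phi)}4F^2-\frac12(\partial\phi)^2-V(\phi)\Big],\tag{2.1}$$

$$ds^2=b^2\Big(-g\,dt^2+\frac{dz^2}g+d\vec x^{\,2}\Big),\qquad b=\frac{e^{A(z)}}z .\tag{2.2}$$

As in [3], $f=e^{-A-B}$, where

$$B(z)=(\kappa z)^p+Mz+\tanh\Big(\frac1{Mz}-\frac\kappa{\sqrt\Gamma}\Big),\qquad p=2-\alpha .\tag{2.3}$$

We write $\Sigma=bf=e^{-B}/z$ and $B_0=B(0)$. Each channel has its own $f$, and hence its own charged background. The parameters of [3] are listed below, with $\Delta$ the operator dimension. All dimensionful quantities are in powers of GeV.

| Channel | $\kappa$ | $M$ | $\sqrt\Gamma$ | $p$ | $\nu=\Delta-2$ |
|---|---|---|---|---|---|
| Charmonium | 1.8 | 1.7 | 0.53 | 1.46 | 1 |
| Bottomonium | 9.9 | 2.74 | 1.92 | 1.137 | 1 |
| Tetraquark | 1.75 | 1.44 | 0.30 | 1.461 | 4 |
| Hybrid | 0.468 | 0.20 | 0.12 | 1.966 | 3 |

We call $B=(\kappa z)^p$ the *reduced profile*. It is the one used at finite density in [3]. The warp factors of [3] and [6] are, respectively,

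$$A_{\rm I}=-\tfrac13kz^2,\qquad A_{\rm II}=-\tfrac34\ln(1+a_1z^2)+\tfrac12\ln(1+a_2z^3)-\tfrac34\ln(1+a_1z^4),\tag{2.4}$$

with $k=0.435$, $a_1=0.1232$ and $a_2=0.3625$. Both satisfy $A=O(z^2)$ and $b'<0$. For $A_{\rm II}$, the positive term of $zA'$ is below $3/2$, and it exceeds $1$ only where the last term is below $-3/2$. Unless a choice is specified, our results hold for both warp factors and for both the full and reduced profiles.

### 2.2 Exact solution at finite $\mu$

The gauge field and blackening function obey $(\Sigma A_t')'=0$ and $(b^3g')'=\Sigma A_t'^2$. The remaining equations reconstruct $\phi$ and $V(\phi)$. Define

$$X=\int_0^z\frac{dy}{b^3},\qquad Y=\int_0^z\frac{dy}\Sigma,\qquad I=\int_0^zXY'\,dy,\qquad K=\frac I{Y^2}.\tag{2.5}$$

In this notation, the solution of [1, 2] with $g(0)=1$, $A_t(0)=\mu$ and $A_t(z_h)=0$ is

$$A_t=\mu-QY,\qquad Q=\frac\mu{Y(z_h)},\qquad g=1-cX+Q^2\int_0^zYX'\,dy .\tag{2.6}$$

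The condition $g(z_h)=0$ fixes $c$. The temperature $T=-g'(z_h)/4\pi$ then equals $\mathcal T(z_h)$, where

$$\mathcal T(z)=T_0(z)\big[1-\mu^2K(z)\big],\qquad T_0=\frac{X'}{4\pi X}.\tag{2.7}$$

We have $g'=X'(Q^2Y-c)$, and the bracket increases with $z$. So whenever $\mathcal T(z_h)>0$, the function $g$ decreases from $1$ to $0$ on $[0,z_h]$ and describes a regular black hole.

Evaluating $g'$ at the horizon also gives

$$c=4\pi T\,b(z_h)^3+\frac{\mu^2}{Y(z_h)}=16\pi G_5\,(Ts+\mu n),\tag{2.8}$$

with $s=b(z_h)^3/4G_5$ and $n=Q/16\pi G_5$. Thus $c$ is proportional to the enthalpy density.

## 3 Phase structure

### 3.1 Ordering of the equilibrium states

Following [2, 3, 6], we compare branches using $dF=-s\,dT$ at fixed $\mu$. This is equivalent to minimizing over $z$ the function

$$\Omega(z)=\int_1^z\big[\mathcal T(y)-T\big]s'(y)\,dy .\tag{3.1}$$

Indeed, its stationary points are the black holes of temperature $T$. At these points, integration by parts gives $\Omega=-\int_1^z s\,d\mathcal T$ up to a term common to all branches.

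For $T,\mu>0$ the minimum is attained, because $\mathcal T\to\infty$ as $z\to0$ and $\mathcal T<T$ at large $z$. For $A_{\rm I}$ the latter follows from $\ln K=kz^2+o(z^2)$, and for $A_{\rm II}$ from $T_0\to0$.

For two black holes with horizons $z_1$ and $z_2$, write

$$1\succ2\quad\text{if}\quad T_1\ge T_2,\quad\mu_1\ge\mu_2\ge0,\quad z_1<z_2 .\tag{3.2}$$

On a first order line, the coexisting large and small black holes satisfy this relation.

So do any two equilibrium states at distinct points with $T_1\ge T_2$ and $\mu_1\ge\mu_2$. By (2.7) and $s'<0$, the difference $\Omega_1-\Omega_2$ has positive derivative. Minimality gives $(\Omega_1-\Omega_2)(z_1)\le(\Omega_1-\Omega_2)(z_2)$, so $z_1\le z_2$. Equality is excluded because $\Omega_1'$ and $\Omega_2'$ cannot vanish together. This is the standard argument for monotonicity of minimizers [14].

The relation has two consequences:

$$1\succ2\quad\Longrightarrow\quad c_1>c_2\quad\text{and}\quad g_1<g_2\ \text{ on }(0,z_1].\tag{3.3}$$

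The first follows from (2.8). For the second, note that $Q_1\ge Q_2$, so $g_2-g_1$ is a concave function of $X$ by (2.6). It vanishes at $X=0$ and is positive at $X(z_1)$, hence positive in between.

### 3.2 Criterion for a critical end point

Differentiating (2.5) and (2.7) gives

$$\mathcal T'=T_0'(1-\mu^2K)-\mu^2T_0K',\qquad K'=\frac{Y'H}{Y^3},\qquad H\equiv XY-2I .\tag{3.4}$$

Call a radius *forbidden* if $T_0'>0$ and $H<0$ there. At such a radius, $\mathcal T>0$ implies $\mathcal T'>0$ for every $\mu$. The black hole then has negative specific heat and is a local maximum of $\Omega$.

Suppose a forbidden radius separates the horizons of two equilibrium states. Since limits of minimizers are minimizers, every path between these states in the quadrant $T,\mu>0$ contains a point with one minimizer on each side. The two phases therefore cannot be connected around an end point.

To treat the opposite case, take $A_{\rm I}$ and set $\sigma=kz^2$. Then

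$$X=\frac{e^\sigma d}{2k^2},\qquad4\pi T_0=\frac{2k^2z^3}d,\qquad\theta\equiv\partial_\sigma\ln T_0=\frac N{2\sigma d},\tag{3.5}$$

where $d=\sigma-1+e^{-\sigma}$ and $N=\sigma-3+(2\sigma+3)e^{-\sigma}$. We have $N(0)=N_\sigma(0)=0$ and $N_{\sigma\sigma}=(2\sigma-1)e^{-\sigma}$. So $N$ changes sign exactly once, at some $\sigma_0$, and $N(2.14)<0<N(3)$ locates this point.

Assume $H>0$ everywhere. Then $K$ increases from $0$ to $\infty$, and for $\mu>0$ the function $\mathcal T$ is positive on a single interval $(0,z_e)$. On it, $\mathcal T'<0$ for $\sigma\le\sigma_0$. For $\sigma>\sigma_0$, the sign of $\mathcal T'$ is that of $\mathcal R-\mu^2$, where

$$\mathcal R=\frac\theta{K_\sigma+\theta K}<\frac1K,\qquad\text{and we set}\qquad\mu_c^2=\max_{\sigma>\sigma_0}\mathcal R .\tag{3.6}$$

The maximum exists because $\mathcal R$ vanishes at $\sigma_0$ and at infinity.

For $\mu\ge\mu_c$, the analytic function $\mathcal T$ is strictly decreasing on $(0,z_e)$, so $z_h(T)$ is continuous. For $0<\mu<\mu_c$, some radii in $(0,z_e)$ are unstable. Since $z_h(T)$ runs from $z_e$ to $0$, it must jump over them. At $\mu=\mu_c$, a maximum of $\mathcal R$ has $\mathcal T'=\mathcal T''=0$ and $\mathcal T>0$. This is the critical end point.

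### 3.3 The hybrid meson

The hyperbolic tangent in (2.3) is decreasing. Both hybrid profiles therefore satisfy
$$B'\le0.45(1+z)+0.2<2/z+2kz .$$
It follows that $dX/dY=z^2e^{kz^2-B}$ increases. So $X$ is a strictly convex function of $Y$, which gives $I<XY/2$. Hence $H>0$, and for $A_{\rm I}$ the end point exists for the full profile as well as the reduced one.

We now locate it for the reduced profile, in order to compare with [3]. Here $B=\beta\sigma^{0.983}$ with $\beta=(\kappa^2/k)^{0.983}=0.50941\ldots$ The concave function $B-\sigma/2$ vanishes at $0$, has maximum $0.0094\ldots$, and equals $-0.0098\ldots$ at $\sigma=4$. Thus $|B-\sigma/2|<0.01$ on $[0,4]$.

Let bars denote quantities computed with $B=\sigma/2$:

$$\bar Y=\frac{e^{\sigma/2}-1}k,\qquad4k^3\bar I=2e^{\sigma/2}-\frac89+\frac{6\sigma-10}9e^{3\sigma/2},\qquad P\equiv\frac{X\bar Y_\sigma}{\bar Y^2}=\frac{e^\sigma d}{16k\sinh^2(\sigma/4)} .\tag{3.7}$$

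Write $H=\int_0^\sigma[X(\sigma)-2X(\sigma')]\,dY(\sigma')$. For $\sigma\le4$ this gives

$$|H-\bar H|\le0.0101\,X\bar Y,\qquad e^{-0.04}\le\frac{Y_\sigma/Y^3}{\bar Y_\sigma/\bar Y^3}\le e^{0.04},\qquad K\le e^{0.03}\bar K .\tag{3.8}$$

*Lower bound.* At $\sigma=3$ we have $P=8.748$, $\bar H/X\bar Y=0.3855$, $\bar K=4.176$ and $\theta>0.0364$. By (3.8), $K_\sigma<3.61$ and $K<4.31$. Therefore $\mathcal R(3)>0.00966>0.098^2$.

*Upper bound for $\sigma\le4$.* The derivative $dX/d(\bar Y^2)\propto\sigma/(1-e^{-\sigma/2})$ increases, so $X/\bar Y^2$ increases. This gives $\bar I\le X\bar Y/3$ and $\bar H\ge X\bar Y/3$. By (3.8), $K_\sigma\ge0.31P$, and so

$$\mathcal R\le\frac N{0.62\,E},\qquad E\equiv\sigma\,d\,P .\tag{3.9}$$

For $\sigma\ge2$ the function $N$ is convex. The function $\ln E$ is concave there, because $d<\sigma$ gives

$$(\ln E)_{\sigma\sigma}=-\frac1{\sigma^2}-\frac{2[1-(\sigma+1)e^{-\sigma}]}{d^2}+\frac1{8\sinh^2(\sigma/4)}<\frac{-1-1.18+2}{\sigma^2}.$$

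We may therefore replace $N$ and $\ln E$ by their chords between the following nodes.

| $\sigma$ | 2.14 | 2.6 | 3 | 4 |
|---|---|---|---|---|
| $N\le$ | 0 | 0.2091 | 0.4481 | 1.2015 |
| $E\ge$ | 13.13 | 29.04 | 53.79 | 206.9 |

On each interval the resulting bound on $N/E$ is a linear function times an exponential. The three maxima are below $0.0073$, $0.0085$ and $0.0086$. Hence $\mathcal R<0.0139$.

*Upper bound for $\sigma\ge4$.* Here $\theta\le(\sigma-2.79)/[2\sigma(\sigma-1)]<0.056$. Put $x=X_\sigma/X=\sigma/d\ge1$ and $y=Y_\sigma/Y$. Concavity of $B$ gives
$$y\le\frac{B/\sigma}{1-e^{-B}}\le1.18\,B_\sigma\le0.59 .$$
The ratio $h=H/XY$ obeys $h_\sigma=x-y-h(x+y)$, which is positive when $h=1/4$. Since $h(4)>1/4$, it stays above $1/4$.

Next, $XY_\sigma/Y^2$ increases, since its logarithmic derivative is $x+B_\sigma-2y\ge1-1.36B_\sigma>0$. Thus $K_\sigma=hXY_\sigma/Y^2>e^{-0.03}P(4)/4>4.1$, and $\mathcal R<0.0137$.

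Combining the three estimates,

$$\boxed{0.098\ \text{GeV}<\mu_c<0.12\ \text{GeV}.}\tag{3.10}$$

The value $0.22$ GeV of [3] was obtained from the same equations after expanding an exponential and an incomplete gamma function to first order. Eq. (3.10) shows that it is too large by a factor of about two.

### 3.4 Charmonium, bottomonium and tetraquark

We need two elementary estimates. First, suppose $X'/X\le\lambda_X$ and $Y'/Y\ge\lambda_Y$ on $[z-\delta,z]$. On this interval $X(y)/X(z)\ge[Y(y)/Y(z)]^{\lambda_X/\lambda_Y}$. Integrating with respect to $Y$ gives

$$\frac I{XY}\ge\frac{\lambda_Y}{\lambda_X+\lambda_Y}\Big[1-e^{-(\lambda_X+\lambda_Y)\delta}\Big].\tag{3.11}$$

Second, for $z\ge1/M$ the full profile satisfies

$$\frac{Y''}{Y'}=\frac1z+B'\ge\ell(z)\equiv p\kappa^pz^{p-1}+M .\tag{3.12}$$

Fix $z_a\ge1/M$ and $0<\ell_a\le\ell(z_a)$. Since $B(y)\le B(z_a)+2$ for $y\le z_a$, we obtain

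$$\frac Y{Y'}\le\frac1{\ell_a}+\frac{e^2z_a}2e^{-\ell_a(z-z_a)},\qquad z\ge z_a .\tag{3.13}$$

Take $A_{\rm I}$. All three heavy profiles have $\ell(1)>4.7$, so (3.13) gives $Y'/Y>4$ for $z\ge2$. By (3.5), $X'/X$ equals $3.31$ at $z=2$ and $3.48$ at $z=3$, and it has no interior maximum. Eq. (3.11) with $\lambda_X=3.5$, $\lambda_Y=4$ and $\delta=1$ yields $I/XY>0.53$ at $z=3$. Hence $H(3)<0$, and also $H'(3)=(X'Y-XY')(3)<0$.

On $[3,12]$ we have

$$\frac{Y''}{Y'}>\frac{X''}{X'}=\frac3z+0.87z .\tag{3.14}$$

For bottomonium this holds because $\ell>18$. For the other two profiles, $\ell\ge3.3z^{0.46}+1.44$. The difference between this expression and the right side of (3.14) is concave, and it is positive at both ends of the interval.

Consequently $(H'/Y')'=(X'/Y')'\,Y<0$, so $H'$ and $H$ remain negative on $[3,12]$. Also $T_0'>0$ there, since $9k>3$. We conclude that

$$\boxed{\text{every }z_h\in[3,12]\ \text{GeV}^{-1}\text{ is forbidden for the three heavy profiles.}}\tag{3.15}$$

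Both sides of this interval occur in equilibrium. At high temperature $z_h\to0$. At small $\mu$, the function $\mathcal T$ has a positive minimum on $(0,12]$, and below that temperature $z_h>12$. The deconfinement transition in these channels therefore has no critical end point. Everywhere along it, the entropy densities of the large and small black holes satisfy

$$\frac{s_L}{s_S}>\frac{X'(12)}{X'(3)}=64\,e^{135k}>10^{27}.\tag{3.16}$$

The choice of channel also matters for $A_{\rm II}$. In that case

$$\frac{X''}{X'}=\frac3z+\frac{9a_1z}{2(1+a_1z^2)}+\frac{9a_1z^3}{1+a_1z^4}-\frac{9a_2z^2}{2(1+a_2z^3)}\le\frac3z+4 .$$

For $z\le1$ the derivative of $X''/X'$ is at most $-3+0.56+3.33z^2-1.43z<0$. So $X'$ is strictly log-concave on $(0,1]$, which gives $T_0'<0$ there.

The upper bound implies $X'(y)\ge X'(z)(y/z)^{3+4z}$ for $y<z$. Hence $X'/X\le4/z+4<9.4$ for $z\ge3/4$. For bottomonium, (3.13) with $z_a=1/2$ and $\ell_a=16.7$ gives $Y'/Y>11$ in the same range. Eq. (3.11) with $\delta=1/4$ then shows that $H<0$ for all $z\ge1$.

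Every radius with $T_0'>0$ is thus forbidden. With bottomonium parameters, the large and small branches of [6] cannot merge at any $\mu$ and positive temperature.

## 4 Equation of motion and spectral functions

### 4.1 Schrödinger form

A spatial vector mode at rest obeys

$$(\Sigma g\,a')'+\Big[\frac{\omega^2\Sigma}g-m^2b^2\Sigma-\eta\frac{Q^2}{b^3}\Big]a=0,\qquad m^2=\nu^2-1 .\tag{4.1}$$

The thermal equation written in [3, 6] is the case $\nu=1$, $\eta=0$. The Proca equation of [7, 8] has $\nu=3,4$ and $\eta=0$.

We also allow $\nu=1$, $\eta=1$, which applies when $a$ is a fluctuation of the field that carries the background charge. It then mixes with $h=\delta g_{tx}/b^2$. Eliminating $h$ through the constraint $b^3h'=Qa$ produces the last term [15].

Let $r=\int_0^zdy/g$, with dots denoting $\partial_r$. The function $\psi=(e^{B_0}\Sigma)^{1/2}a$ solves $-\ddot\psi+V\psi=\omega^2\psi$, where

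$$V=g^2(\mathcal S'+\mathcal S^2)+gg'\mathcal S+g\Big(m^2b^2+\frac{\eta Q^2}{b^3\Sigma}\Big),\qquad\mathcal S=\frac{\Sigma'}{2\Sigma}.\tag{4.2}$$

Near the horizon, $V$ and all its derivatives are $O(e^{-4\pi Tr})$. Near the boundary, since $p>1$,

$$\mathcal S=-\frac1{2z}+O(1),\qquad g=1-\frac c4z^4+O(z^6),\qquad z=r-\frac c{20}r^5+O(r^7).$$

These expansions may be differentiated, each derivative lowering the order of the remainder by one.

Put $\gamma=\nu^2-\frac14$, and let $U(z)=\mathcal S'+\mathcal S^2+m^2b^2=\gamma/z^2+O(1/z)$ be the vacuum potential. Substitution in (4.2) gives

$$V=U(r)+c\Big(\frac\gamma{10}-\frac38+\frac12-\frac{m^2}4\Big)r^2+O(r^3).$$

For two black holes in the same channel, $U$ cancels:

$$V_1-V_2=v\,r^2+O(r^3),\qquad v=\frac{7-3\nu^2}{20}(c_1-c_2).\tag{4.3}$$

Combining the two ends, for all $r>0$ and $l\ge0$ we have

$$|V-\gamma r^{-2}|\le Cr^{-1},\qquad|\partial_r^lV|\le C_lr^{-2-l},\qquad|\partial_r^l(V_1-V_2)|\le C_lr^{2-l}.\tag{4.4}$$

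### 4.2 Solutions near the horizon and the boundary

Let $\psi_{\rm in}\sim e^{i\omega r}$ be the infalling solution, and let $u\sim r^{\nu+1/2}/2\nu$ be the normalizable one. Because $V$ decays exponentially, their Wronskian $\mathcal F(\omega)=\psi_{\rm in}\dot u-\dot\psi_{\rm in}u$ is analytic in a neighborhood of the half plane $\operatorname{Im}\omega\ge0$.

It has no zero in that half plane. For real $\omega\ne0$, the solution $\psi_{\rm in}$ carries nonzero flux and cannot be proportional to the real function $u$. For $\operatorname{Im}\omega>0$ or $\omega=0$, suppose $\mathcal F=0$. Multiplying (4.1) by $\bar a$ and integrating would give $\omega^2>0$, a contradiction.

The bulk-to-boundary solution is $\psi=\psi_{\rm in}/\mathcal F=r^{1/2-\nu}[1+O(r)]$. Up to a positive factor independent of $T$ and $\mu$, the spectral function is its flux. For real $\omega$,

$$\rho=\operatorname{Im}(\bar\psi\dot\psi)=\frac\omega{\mathcal F(\omega)\mathcal F(-\omega)},\qquad\operatorname{Im}\psi=\rho\,u .\tag{4.5}$$

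The second identity holds because $\operatorname{Im}\psi$ is a solution without a source term. The first shows that $\rho$ is real analytic on the whole real axis.

We next control $\psi$ at large frequency. Write $\omega=\lambda\zeta$ with $|\zeta|=1$ and $\operatorname{Im}\zeta\ge0$. Set $x=\lambda r$, $\hat V=\lambda^{-2}V(x/\lambda)$ and $\hat\psi=\lambda^{1/2-\nu}\psi(x/\lambda)$. The function $\chi=e^{-i\zeta x}\psi_{\rm in}$ satisfies

$$\chi(x)=1+\int_0^\infty\frac{e^{2i\zeta t}-1}{2i\zeta}\,\hat V(x+t)\chi(x+t)\,dt .\tag{4.6}$$

The fraction has modulus at most $1$. Differentiating under the integral and using (4.4) and Gronwall's inequality, we find by induction that $|\partial_x^l\chi|\le C_lx^{-l}$ for $x\ge1$. Also $\hat V\to\gamma/x^2$ in $L^1(1,\infty)$ as $\lambda\to\infty$, so $\chi$ converges to its counterpart for the potential $\gamma/x^2$.

For $x\le1$, the function $w=x^{\nu-1/2}\psi_{\rm in}$ satisfies

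$$w(x)=w(1)-\frac{1-x^{2\nu}}{2\nu}w'(1)+\int_x^1\frac{1-(x/t)^{2\nu}}{2\nu}\;t\Big[\hat V-\frac\gamma{t^2}-\zeta^2\Big]w(t)\,dt .\tag{4.7}$$

By (4.4) the kernel is bounded and converges uniformly. So $w$ converges uniformly on $[0,1]$ to a Hankel solution, for which $w(0)\neq0$. Dividing by $w(0)$,

$$\hat\psi\to\Psi_\zeta=\frac{i\pi\zeta^\nu}{2^\nu\Gamma(\nu)}\sqrt x\,H^{(1)}_\nu(\zeta x).\tag{4.8}$$

The convergence is uniform in $\zeta$, and it holds with all derivatives on compact subsets of $x>0$. In particular $\rho\sim2\pi\omega^{2\nu}/[4^\nu\Gamma(\nu)^2]$. The same estimates give

$$|\hat\psi|\le Cx^{1/2-\nu}\quad(x\le1),\qquad|\partial_x^l(e^{-i\zeta x}\hat\psi)|\le C_lx^{-l}\quad(x\ge1).\tag{4.9}$$

Finally, $r^{-\nu-1/2}u$ obeys the analogue of (4.7) integrated from $0$, again with a bounded kernel. For real $\omega$, Eq. (4.5) therefore gives $|\operatorname{Im}\hat\psi|\le Cx^{1/2+\nu}$ for $x\le1$.

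### 4.3 The difference of two spectral functions

Consider two black holes at the same frequency. The function $W=\psi_1\dot\psi_2-\dot\psi_1\psi_2$ satisfies $\dot W=(V_2-V_1)\psi_1\psi_2$ and vanishes as $r\to\infty$. For real $\omega$, Eq. (4.5) gives $\operatorname{Im}W\to\rho_2-\rho_1$ as $r\to0$. Hence

$$\rho_1-\rho_2=\int_0^\infty(V_2-V_1)\operatorname{Im}(\psi_1\psi_2)\,dr .\tag{4.10}$$

This identity is exact and needs no counterterms.

To take $\omega\to\infty$, pass to the variable $x$ and split the integral at $x=1$. On $(0,1)$ the rescaled integrand is bounded by $Cx^3$, so dominated convergence applies.

On $(1,\infty)$ the rescaled product $(V_2-V_1)\psi_1\psi_2$ is $e^{2i\zeta x}$ times a function whose $l$-th derivative is $O(x^{2-l})$, uniformly in $\lambda$. Integrate by parts four times. The terms at infinity vanish by exponential decay at fixed $\lambda$. The remaining integrand is $O(x^{-2})$, so dominated convergence applies again. The result is

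$$\rho_1-\rho_2=\omega^{2\nu-4}\Big[-v\int_0^\infty x^2\operatorname{Im}\big(\Psi_{\zeta=1}^2\big)\,dx+o(1)\Big].\tag{4.11}$$

Here and below, oscillatory integrals are defined with a factor $e^{-\epsilon x}$ and $\epsilon\to0^+$. The same four integrations by parts identify this value with the limit just obtained.

## 5 Spectral functions across the first order line

### 5.1 Exotic mesons

Let $j=xJ_\nu N_\nu$, with $N_\nu$ the Neumann function, and let $\mathcal M_l=\int_0^\infty x^lj\,dx$. Eqs. (4.8) and (4.11) give

$$\frac{\rho_1}{\rho_2}=1+\frac{\pi v\mathcal M_2}{\omega^4}+o(\omega^{-4}).\tag{5.1}$$

Being a product of two solutions of the limiting equation, $j$ satisfies
$$j'''=4\Big(\frac\gamma{x^2}-1\Big)j'-\frac{4\gamma}{x^3}j,\qquad j(0)=0,\qquad j'(0)=-\frac1{\pi\nu}.$$
Multiplying by $x$ and integrating gives $j'(0)=-4\gamma j'(0)+4\mathcal M_0$. Multiplying by $x^3$ gives $-6\mathcal M_0=-8\gamma\mathcal M_0+12\mathcal M_2$. Thus

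$$\mathcal M_0=-\frac\nu\pi,\qquad\mathcal M_2=-\frac{2\nu(\nu^2-1)}{3\pi}.\tag{5.2}$$

Inserting (4.3), we obtain

$$\boxed{\frac{\rho_1}{\rho_2}=1+\frac{\nu(\nu^2-1)(3\nu^2-7)}{30}\,\frac{c_1-c_2}{\omega^4}+o(\omega^{-4}).}\tag{5.3}$$

The numerical coefficient is $16$ for the hybrid meson and $82$ for the tetraquark. It does not depend on $\kappa$, $\alpha$, $M$, $\Gamma$ or the warp factor.

### 5.2 Quarkonia

For $\nu=1$ this coefficient vanishes, and we use a sum rule instead. The integral
$$\mathcal D(\omega)=\int_0^\infty(V_2-V_1)\psi_1\psi_2\,dr=-W(0)$$
now converges without taking an imaginary part. It is analytic for $\operatorname{Im}\omega>0$ and continuous up to the real axis. There $\mathcal D(-\omega)=\overline{\mathcal D(\omega)}$ and $\operatorname{Im}\mathcal D=\rho_1-\rho_2$.

The argument of Sec. 4.3 applies to $\mathcal D$ uniformly in $\zeta$. It gives $\omega^2\mathcal D\to-v\zeta^2\int_0^\infty x^2\Psi_\zeta^2\,dx$, and rotating the contour shows that this limit is independent of $\zeta$. At $\zeta=i$ we have $\Psi_i=\sqrt xK_1(x)$, with $K_1$ the modified Bessel function, and $\int_0^\infty x^3K_1^2\,dx=2/3$. Therefore

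$$\mathcal D(\omega)=\frac{2(c_1-c_2)}{15\,\omega^2}+o(|\omega|^{-2}),\qquad\operatorname{Im}\omega\ge0 .\tag{5.4}$$

Integrating $\omega\mathcal D$ around a large half disc, we find for both $\eta=0$ and $\eta=1$

$$\boxed{\lim_{\Lambda\to\infty}\int_0^\Lambda\omega\,(\rho_1-\rho_2)\,d\omega=-\frac\pi{15}(c_1-c_2).}\tag{5.5}$$

Eq. (5.4) also justifies the dispersion relation

$$\mathcal D(i\Lambda)=\frac2\pi\int_0^\infty\frac{\omega(\rho_1-\rho_2)}{\omega^2+\Lambda^2}\,d\omega .\tag{5.6}$$

At $\omega=0$ the regular solution of (4.1) is $a=1-\eta Q^2Y/c$ [15], as can be verified from $g'=X'(Q^2Y-c)$. Inserting it in $W$ gives

$$\frac2\pi\int_0^\infty\frac{\rho_1-\rho_2}\omega\,d\omega=\mathcal D(0)=-\eta\,e^{B_0}\Big(\frac{Q_1^2}{c_1}-\frac{Q_2^2}{c_2}\Big).\tag{5.7}$$

This is the conductivity sum rule of [9, 10] for the present model. The right side compensates the change of the Drude weight.

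As a check on (5.5), take $A=B=0$ and $\mu=0$, so that $c=4(\pi T)^4$. The exact result of [16] reads
$$\rho=\frac\pi2\omega^2\Big[1+2\sum_{n\ge1}e^{-n\omega/2T}\cos\frac{n\omega}{2T}\Big].$$
The first moment of its thermal part is $-\frac32\pi(2T)^4\sum_n n^{-4}=-\pi c/15$, as required.

### 5.3 The discontinuity

At any point of a first order line, the two one-sided limits of the spectral function are $\rho_L$ and $\rho_S$, computed on the large and small black holes. By (2.8) and (3.3),

$$c_L-c_S=16\pi G_5\big[T(s_L-s_S)+\mu(n_L-n_S)\big]>0 .\tag{5.8}$$

So $\rho_L-\rho_S$ is not identically zero. This follows from (5.3) for $\nu=3,4$ and from (5.5) for $\nu=1$. Since the difference is real analytic, its zeros are isolated.

We conclude that **the spectral function jumps at every point of the first order line, at all frequencies outside a discrete set.** For $\nu=3,4$ the exceptional set is finite, because $\rho_L>\rho_S$ at large $\omega$. In particular, the smooth crossing reported in [3] does not hold in the exact background.

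The jump can be very large. For $\nu=1$ and $\eta=0$, the static solution $a=1$ gives the horizon formula [17]

$$\lim_{\omega\to0}\frac\rho\omega=e^{B_0}\Sigma(z_h)=\frac{e^{B_0}}{Y'(z_h)}.\tag{5.9}$$

Consider charmonium or bottomonium with $A_{\rm I}$. Eqs. (3.12) and (3.15) give $Y'(z_S)\ge Y'(12)$ and $Y'(z_L)\le Y'(3)$, where for $z_L<1$ we use $Y'(z_L)\le e^2Y'(1)$. By (3.14) and (3.16), the slope (5.9) changes by a factor greater than $10^{27}$ at every point of the deconfinement line.

## 6 Melting at finite temperature and density

We finally take $\nu=1$, $\eta=0$ and any profile with $\Sigma'<0$. This includes the reduced profile for all four parameter sets, and hence the finite density fluctuation equation of [3].

Let $1\succ2$. By (3.3), the coordinate $z$ reached at a given $r>0$ is smaller in background 1. Therefore $\Sigma_1(r)>\Sigma_2(r)$.

At $\omega=i\Lambda$, Eq. (4.1) becomes $\partial_r(\Sigma\dot a)=\Lambda^2\Sigma a$, with $a(0)=1$ and $a(\infty)=0$. It implies
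$$\Sigma a\dot a=-\int_r^\infty\Sigma\,(\dot a^2+\Lambda^2a^2)\,dr<0,$$
so $a>0$ and $\dot a<0$.

Now let $a_1$ and $a_2$ denote these solutions in the two backgrounds, and define $\mathcal J=\Sigma_2a_1\dot a_2-\Sigma_1\dot a_1a_2$. It vanishes at infinity and satisfies
$$\dot{\mathcal J}=(\Sigma_2-\Sigma_1)(\dot a_1\dot a_2+\Lambda^2a_1a_2).$$
Near the boundary, $\Sigma_1/\Sigma_2=1+O(r^4)$ and $\dot a=O(1)$, so $W(0)=e^{B_0}\mathcal J(0)$. Thus

$$-\mathcal D(i\Lambda)=e^{B_0}\int_0^\infty(\Sigma_1-\Sigma_2)(\dot a_1\dot a_2+\Lambda^2a_1a_2)\,dr>0 .\tag{6.1}$$

Combining this with (5.6) and (5.7), we obtain for every $\Lambda>0$

$$\boxed{\int_0^\infty\frac{\rho_1-\rho_2}\omega\,\frac{\Lambda^2}{\omega^2+\Lambda^2}\,d\omega>0,\qquad\int_0^\infty\frac{\rho_1-\rho_2}\omega\,d\omega=0 .}\tag{6.2}$$

The total weight of $\rho/\omega$ is conserved, while the weight below any Lorentzian cutoff strictly increases. By Sec. 3.1, this holds for every increase of $T$ or $\mu$, within either phase and across the transition. It is an exact, integrated form of the observation in [3] that density acts on the spectrum in the same direction as temperature.

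## 7 Conclusion

We have studied the finite density model of [3] without truncation. Whether the phases can be connected is decided by the sign of $XY-2I$, which does not depend on $T$ or $\mu$. For the hybrid meson it is positive, and the critical end point exists. With the reduced profile this point lies between $0.098$ and $0.12$ GeV. For charmonium, bottomonium and the tetraquark, a whole interval of horizon radii is unstable at every chemical potential, and deconfinement never becomes a crossover. The same obstruction occurs for bottomonium in the background of [6].

Wherever the transition is first order, the spectral functions are discontinuous. The enthalpy jump fixes the tail (5.3) and the moment (5.5) of the discontinuity, with coefficients independent of the fitted parameters. For monotone $\Sigma$, heating or compressing the medium shifts spectral weight downward in the sense of (6.2).

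These are statements about the model and its usual free energy prescription. As in [3, 6], the reconstructed dilaton potential depends on the state and each channel has its own gauge coupling. The extreme ratio (3.16) suggests that a coupling fitted to heavy mesons is poorly suited to describing the baryon density as well. Eq. (6.2) does not assert that each individual peak broadens, and we have not proved it for non-monotone $\Sigma$, for the Proca channels or with metric mixing. It would be worthwhile to extend it to those cases, and to repeat the analysis of Sec. 3 with a fixed dilaton potential.
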